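\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Polarization hysteresis in ferroelectrics \\ with all fluctuation modes included}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The hysteresis of a ferroelectric with the Landau-Ginzburg Hamiltonian is studied on a lattice of dimension $d\ge2$, without truncating the Fokker-Planck equation to a few modes. For an external field of low frequency $\omega$, the loop area is proved to be at most of order $[\ln(1/\omega)]^{-1/(d-1)}$, at any positive temperature and uniformly in the number of modes. A matching lower bound is proved for large samples and saturating amplitudes throughout the ferroelectric phase. The coercive field obeys the same law. For such amplitudes, this establishes the frequency dependence predicted by Thomas and Dhar from nucleation theory. It also shows that fluctuations narrow the loop by an arbitrarily large factor.
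\end{abstract}

\noindent Keywords: Fokker-Planck equation, coercive field, metastability, Landauer paradox.

\section{Introduction}

The width of the hysteresis loop is a basic characteristic of a system driven through a first-order phase transition. Its calculation from a stochastic field model is difficult, and the problem is usually reduced to one degree of freedom. Without noise, the loop area then tends to a positive limit at low frequency $\omega$, with a correction of order $\omega^{2/3}$~\cite{Jung}. The effect of noise on such loops has been treated rigorously in~\cite{BG,Carinci}, and the resulting scaling regimes are still under discussion~\cite{Sun,Li}. Slowly driven transitions of a field on a ring of fixed length have been analyzed for weak noise in~\cite{BN}. Kaupu\v{z}s, Rimshans and Smyth~\cite{KRS} formulated the Fokker-Planck equation of a ferroelectric for $N$ Fourier modes and solved it numerically for $N=1$ and $N=3$. They found a slightly narrower loop in the second case. They expected a much stronger narrowing at large $N$, and related it to the Landauer paradox, i.e., the smallness of measured coercive fields.

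A quantitative prediction for large systems is due to Thomas and Dhar~\cite{TD}. According to their nucleation argument, the area vanishes as $[\ln(1/\omega)]^{-1/(d-1)}$. This picture has been developed and compared with Monte Carlo data in~\cite{SRN}, but it takes the droplet mechanism as an assumption. The closest rigorous results concern the kinetic Ising model in a small \emph{constant} field $h$. Schonmann~\cite{Sch} proved that the logarithm of the relaxation time is of order $h^{-(d-1)}$ at sufficiently low temperatures. Schonmann and Shlosman~\cite{SS} found the exact coefficient for $d=2$ at all subcritical temperatures, and their upper bound was extended to $d\ge3$ in~\cite{BGW}. For the Landau-Ginzburg lattice model, a surface-order slowing down of finite samples in zero field has been proved in the whole ordered phase~\cite{GPPS}. To our knowledge, the Thomas-Dhar law has not been proved for any short-range model.

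Here this law is derived from the Fokker-Planck equation with all modes retained. The precise statements are Eqs.~(\ref{eq:upper}) and~(\ref{eq:main}). As in~\cite{Sch}, the upper bound rests on a comparison with a finite region, and the lower bound rests on a restricted ensemble, an idea going back to~\cite{PL}. We control this ensemble by reflection positivity instead of a contour expansion. Together with the percolation theorem of~\cite{GPPS}, this removes the restriction to low temperatures in every dimension, including $d=3$. The numerical coefficient in the law is not determined, and the lower bound requires a sufficiently large amplitude of the field.

\section{Basic equations}

Let $N=L^d$ cells form a periodic cubic lattice, with $d\ge2$ and $L\ge3$. We take the cell Hamiltonian of~\cite{KRS}, representing the gradient by nearest-neighbour differences:
\begin{equation}
H_\lambda=\sum_x\left[U(P_x)-\lambda P_x\right]+\frac c2\sum_{\langle xy\rangle}(P_x-P_y)^2,
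\qquad U(p)=\frac\alpha2p^2+\frac\beta4p^4 ,
\end{equation}
where $\alpha<0$ and $\beta,c>0$. The cell size is fixed. It is absorbed, together with the kinetic coefficient, in $c$ and in the units of time and of the temperature $\theta>0$. The Langevin equation reads
\begin{equation}
dP_x=\left[c\nabla^2P_x-U'(P_x)+\lambda(t)\right]dt+\sqrt{2\theta}\,dW_x,
\qquad \lambda(t)=A\sin\omega t .
\label{eq:L}
\end{equation}
Here $A>0$, $\nabla^2$ is the lattice Laplacian, and $W_x$ are independent Wiener processes. The corresponding Fokker-Planck equation is
\begin{equation}
\frac{\partial f}{\partial t}=\sum_x\frac{\partial}{\partial P_x}
\left(\frac{\partial H_{\lambda(t)}}{\partial P_x}f+\theta\frac{\partial f}{\partial P_x}\right).
\label{eq:FP}
\end{equation}
Its Fourier transform is the lattice form of the $N$-mode equation of~\cite{KRS}.

The noise is non-degenerate and $\sum_xP_x^2$ is a Lyapunov function. Hence (\ref{eq:FP}) has a unique normalized solution of period $2\pi/\omega$, which attracts all others~\cite{MT}. Let $\bar P(t)=\langle P_x(t)\rangle$ in this periodic state. As a function of the field, it has an ascending branch $\bar P_\uparrow(\lambda)$, traced for $|t|\le\pi/(2\omega)$, and a descending branch $\bar P_\downarrow(\lambda)$. Uniqueness implies that $\bar P$ does not depend on $x$ and that $\bar P_\downarrow(\lambda)=-\bar P_\uparrow(-\lambda)$.

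We denote by $\mu_\lambda\propto e^{-H_\lambda/\theta}$ the equilibrium distribution. Its mean polarization $\bar P_{\rm eq}(\lambda)$ is odd and increasing, so that the loop area is
\begin{equation}
\mathcal A=\int_{-A}^A(\bar P_\downarrow-\bar P_\uparrow)\,d\lambda
=2\int_{-A}^A(\bar P_{\rm eq}-\bar P_\uparrow)\,d\lambda .
\label{eq:area}
\end{equation}
By a coercive field $\lambda_c$ we mean any zero of $\bar P_\uparrow$.

Let $\psi(\lambda)$ be the infinite-volume limit of $\theta N^{-1}\ln Z$, where $Z$ is the partition function. This function is convex, and $P_s=\psi'(0+)$ is the spontaneous polarization. The distribution $\mu_0$ has the coupling constant $J=c/\theta$ and the one-cell weight $\rho(p)=\exp\{-[U(p)+dcp^2]/\theta\}$. Let $J_c$ be the infimum of those $J$ for which $P_s>0$ at fixed $\rho$. By the \emph{ferroelectric phase} we mean $J>J_c$. It includes every interior point of the region $P_s>0$ in the parameter space.

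The results will be expressed through the length
\begin{equation}
\ell_\omega=[\ln(1/\omega)]^{1/(d-1)} .
\end{equation}
The letters $C$ and $\kappa$ denote positive constants which depend only on $d,\alpha,\beta,c,\theta,A$ and may change from line to line. The frequency is assumed to lie below a threshold depending on the same parameters. Neither the constants nor this threshold depend on $N$.

\section{Comparison with a single-well system}
\label{sec:comp}

If two equations of the type (\ref{eq:L}) are driven by the same noise, the difference $\zeta$ of their solutions obeys
\begin{equation}
\dot\zeta_x=c\nabla^2\zeta_x-V_x(t)\zeta_x+u_x(t).
\end{equation}
Here $V_x$ is a difference quotient of the derivative of the local potential, and $u_x$ is the remaining difference of the forces. The Feynman-Kac formula gives
\begin{equation}
\zeta_x(t)={\bf E}\Big[\Gamma(s)\zeta_{x(s)}(s)+\int_s^t\Gamma(r)u_{x(r)}(r)\,dr\Big],
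\qquad \Gamma(r)=e^{-\int_r^tV_{x(r')}(r')\,dr'} .
\label{eq:FK}
\end{equation}
The average ${\bf E}$ is over a random walk which starts at $x(t)=x$, runs backward in time, and jumps along each bond at rate $c$. If some cells are frozen at the same values in both systems, the walk is killed there. Since $\Gamma>0$, the dynamics is \emph{monotone}: larger initial values and larger forces give a larger solution.

We choose $K_0$ so large that the even potential $U_*$ defined by
\begin{equation}
U_*'(p)=U'(p)+K_0\tanh p
\end{equation}
satisfies $U_*''\ge1$, and we put $K=K_0+A$. For any distribution $\propto e^{-H/\theta}$ with convex $H-|P|^2/2$, the Brascamp-Lieb inequality~\cite{BL} gives
\begin{equation}
\Var F\le\theta\langle|\nabla F|^2\rangle,
\qquad \langle e^{v\cdot(P-\langle P\rangle)}\rangle\le e^{\theta|v|^2/2},
\label{eq:BL}
\end{equation}
where $\nabla F$ is the gradient with respect to the variables $P_x$. The second bound follows by applying the first to exponentially tilted distributions.

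Let $Y(t)$ be the stationary solution with the potential $U_*$ and no field. It is a functional of the past noise, because $V\ge1$ for this potential. It has zero mean and satisfies (\ref{eq:BL}). Consider any equation with the drift $c\nabla^2P_x-U_*'(P_x)+u_x$, where $|u_x|\le K$. Equation (\ref{eq:L}) is of this form, with $u_x=K_0\tanh P_x+\lambda(t)$. By (\ref{eq:FK}),
\begin{equation}
|P_x(t)-Y_x(t)|\le K+e^{-(t-s)}{\bf E}|P_{x(s)}(s)-Y_{x(s)}(s)| .
\label{eq:PY}
\end{equation}
In a stationary or periodic state we can let $s\to-\infty$, which gives $|P_x-Y_x|\le K$. Thus, for any set of cells $Q$ and any real $v$,
\begin{equation}
\langle P_x^2\rangle\le(K+\sqrt\theta)^2,
\qquad \Big\langle\exp\Big(v\sum_{x\in Q}P_x\Big)\Big\rangle\le e^{|Q|(K|v|+\theta v^2/2)} .
\label{eq:mom}
\end{equation}
The same argument applies if some bonds are removed.

We shall also need \emph{mixed} Boltzmann distributions. In these, some cells may be frozen at arbitrary values, while each free cell has either the potential $U$ or $U_*$, together with an arbitrary constant field. Let $\langle\cdot\rangle_*$ refer to the same system with $U_*$ in all free cells. The local forces of the two systems differ by at most $K_0$. By (\ref{eq:FK}), their stationary states can be coupled so as to differ by at most $K_0$ in every cell. Therefore
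\begin{equation}
|\langle P_x\rangle-\langle P_x\rangle_*|\le K_0,
\qquad \Var P_x\le(K_0+\sqrt\theta)^2 ,
\label{eq:mixed}
\end{equation}
whatever the fields and the frozen values are.

\section{Relaxation of a finite region}

Let $\Pi$ be the best constant in the inequality $\Var F\le\Pi\langle|\nabla F|^2\rangle$ for a mixed distribution. The spectral gap of its Fokker-Planck operator is $\theta/\Pi$. For bounded spins, $\ln\Pi$ is known to be at most of surface order~\cite{Mar}. To obtain such a bound for the unbounded polarization, we use a two-scale decomposition of the kind employed in~\cite{OR}.

Let $\Sigma$ be a set of $n\ge1$ free cells, and let $\xi$ be the vector of their polarizations. We write its marginal distribution as $e^{-\Phi(\xi)/\theta}$, and that of the single-well system as $e^{-\Phi_*(\xi)/\theta}$. By Pr\'ekopa's theorem~\cite{BL}, $\Phi_*-|\xi|^2/2$ is convex. The derivative $\partial\Phi/\partial\xi_x$ is the conditional mean of $\partial H/\partial P_x$. Conditional distributions are again mixed, so that (\ref{eq:mixed}) gives
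\begin{equation}
|\nabla(\Phi-\Phi_*)|\le b\equiv(1+2dc)K_0\sqrt n .
\end{equation}
Consequently,
\[
\Phi(\xi)\ge\Phi(\xi')+\nabla\Phi_*(\xi')\cdot(\xi-\xi')+\tfrac12|\xi-\xi'|^2-b|\xi-\xi'| .
\]
A Lipschitz perturbation can be exchanged for a bounded one, an idea attributed to Miclo in~\cite{BGMZ}. For this purpose we put
\begin{equation}
\tilde\Phi(\xi)=\sup_{\xi'}\left[\Phi(\xi')+\nabla\Phi_*(\xi')\cdot(\xi-\xi')+\tfrac14|\xi-\xi'|^2\right].
\end{equation}
Then $\tilde\Phi-|\xi|^2/4$ is convex, being a supremum of affine functions. Moreover, $\Phi\le\tilde\Phi\le\Phi+b^2$, because $br-r^2/4\le b^2$. By (\ref{eq:BL}), the distribution $\propto e^{-\tilde\Phi/\theta}$ has $\Pi\le2\theta$. A perturbation of oscillation $b^2$ multiplies this constant by at most $e^{b^2/\theta}$~\cite{HS}. The marginal distribution thus has a constant $\Pi_\Sigma\le2\theta e^{b^2/\theta}$.

Suppose that the conditional distributions at fixed $\xi$ have constants at most $\Pi'$, where $\Pi'\ge1$. For $\bar F(\xi)=\langle F|\xi\rangle$ we have
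\begin{equation}
\frac{\partial\bar F}{\partial\xi_x}=\Big\langle\frac{\partial F}{\partial P_x}\Big|\xi\Big\rangle
+\frac c\theta\sum_y\operatorname{Cov}(F,P_y|\xi),
\end{equation}
where $y$ runs over the free neighbours of $x$ outside $\Sigma$. The Schwarz inequality and (\ref{eq:mixed}) yield
\[
|\nabla\bar F|^2\le2\langle|\nabla F|^2\,|\,\xi\rangle+Cn\Var(F|\xi).
\]
Since $\Var F=\langle\Var(F|\xi)\rangle+\Var\bar F$, we obtain
\begin{equation}
\Pi\le\Pi'+\Pi_\Sigma(2+Cn\Pi')\le e^{Cn}\Pi' .
\label{eq:rec}
\end{equation}

Let $\Pi_\ell\ge1$ be the least common bound for all mixed distributions whose free cells lie in a cube of side $\ell<L$, with $\Pi_0=1$. We take for $\Sigma$ the free cells in the $d$ central layers of the cube. At fixed $\xi$, the other cells split into independent parts lying in cubes of side $\lfloor\ell/2\rfloor$. The constant of a product distribution is the largest constant of its factors. Hence $\Pi_\ell\le e^{C\ell^{d-1}}\Pi_{\lfloor\ell/2\rfloor}$. Since $d\ge2$, iteration gives a convergent geometric series, and $\ln\Pi_\ell\le C\ell^{d-1}$.

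Finally, let all cells be free, with the potential $U$ in a cube $Q$ of side $\ell\le L$ and $U_*$ elsewhere. We take for $\Sigma$ the outer layer of $Q$. At fixed $\xi$, the interior and the exterior are independent, and the exterior obeys (\ref{eq:BL}). One more use of (\ref{eq:rec}) gives
\begin{equation}
\Pi\le\exp(C\ell^{d-1}),
\label{eq:gap}
\end{equation}
uniformly in $L$ and in the fields.

\section{Slowly varying field at arbitrary temperature}
\label{sec:upper}

In this section we set $\ell=\lfloor\kappa\ell_\omega\rfloor$, with $\kappa$ so small that (\ref{eq:gap}) gives $\Pi\le\omega^{-1/4}$. Suppose first that $L>\ell$. We fix a cube $Q$ of side $\ell$ and introduce the distributions $\mu^\pm_\lambda$, in which the local potential is $U(p)-\lambda p$ inside $Q$ and $U_*(p)\mp Kp$ outside. Let $m^\pm(\lambda)$ be the corresponding mean values of $M=|Q|^{-1}\sum_{x\in Q}P_x$. They increase with $\lambda$ and are bounded by $C$ for $|\lambda|\le A$.

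Outside $Q$, the true force lies between the two auxiliary forces. By monotonicity and convergence to equilibrium, $m^-\le\bar P_{\rm eq}\le m^+$. For the same reasons, the periodic state lies stochastically between $\mu^-_{-A}$ and $\mu^+_A$ at all times.

On the interval $[t-\omega^{-1/2},t]$ the field lies between the values $\lambda^\pm=\lambda(t)\pm A\sqrt\omega$, which we truncate to $[-A,A]$. Therefore $\bar P(t)$ does not exceed the mean of $M$ in the upper auxiliary system, started from $\mu_A^+$ and kept for the time $\omega^{-1/2}$ in the field $\lambda^+$. The density of $\mu_A^+$ relative to $\mu^+_{\lambda^+}$ is proportional to $\exp[(A-\lambda^+)|Q|M/\theta]$. Its $L^2$ norm is at most $e^{C\ell^d}$, by (\ref{eq:mom}) and Jensen's inequality. The final mean of $M$ thus differs from $m^+(\lambda^+)$ by at most
\[
C\exp(C\ell^d-\theta\omega^{-1/4})\le\sqrt\omega .
\]
Treating the lower system in the same way, we find
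\begin{equation}
m^-(\lambda^-)-\sqrt\omega\le\bar P(t)\le m^+(\lambda^+)+\sqrt\omega .
\label{eq:sand}
\end{equation}

It remains to compare $m^+$ and $m^-$. They are given by $m^\pm=\theta\ell^{-d}\partial_\lambda\ln Z^\pm$. Let us cut the bonds between $Q$ and its exterior, whose total energy is $E\ge0$. Then $Z^\pm/Z^\pm_{\rm cut}=\langle e^{-E/\theta}\rangle_{\rm cut}$, and Jensen's inequality with (\ref{eq:mom}) gives
\begin{equation}
0\le\ln Z^\pm_{\rm cut}-\ln Z^\pm\le\langle E\rangle_{\rm cut}/\theta\le C\ell^{d-1}.
\label{eq:cut}
\end{equation}
The quantity $Z^\pm_{\rm cut}$ is the partition function $Z_Q(\lambda)$ of the isolated cube times a factor independent of $\lambda$. With $\psi_\ell=\theta\ell^{-d}\ln Z_Q$, we obtain
\begin{equation}
\Big|\int_{\lambda_1}^{\lambda_2}m^\pm d\lambda-\psi_\ell(\lambda_2)+\psi_\ell(\lambda_1)\Big|\le\frac C\ell ,
\qquad |\lambda_1|,|\lambda_2|\le A .
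\label{eq:int}
\end{equation}
Hence $\int_{-A}^A(m^+-m^-)\,d\lambda\le C/\ell$. The shifts of the arguments in (\ref{eq:sand}) change this integral by at most $C\sqrt\omega$. Both $\bar P_\uparrow$ and $\bar P_{\rm eq}$ lie between the bounds (\ref{eq:sand}), so that $\int|\bar P_\uparrow-\bar P_{\rm eq}|\,d\lambda\le C/\ell$.

If $L\le\ell$, we take for $Q$ the whole lattice. Then (\ref{eq:sand}) holds with $m^\pm=\bar P_{\rm eq}$, and only the error $C\sqrt\omega$ remains. This gives the first result.

\medskip\noindent
\emph{For any temperature $\theta>0$, any amplitude $A>0$ and all sufficiently small $\omega$,
\begin{equation}
\mathcal A\le2\int_{-A}^A|\bar P_\uparrow-\bar P_{\rm eq}|\,d\lambda\le\frac C{\ell_\omega}
\label{eq:upper}
\end{equation}
holds for every $L$. If $L\le\kappa\ell_\omega$, the right-hand side can be replaced by $C\sqrt\omega$.}
\medskip

The coercive field is estimated similarly. Cutting a large sample into cubes of side $\ell$, as in (\ref{eq:cut}), shows that $|\psi_\ell-\psi|\le C/\ell$. Convexity gives $\psi(\lambda)-\psi(0)\ge P_s\lambda$. Since $m^-$ increases, (\ref{eq:int}) implies
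\[
m^-(\lambda)\ge\frac1\lambda\int_0^\lambda m^-d\lambda'\ge P_s-\frac C{\ell\lambda},
\qquad 0<\lambda\le A .
\]
If $P_s>0$ and $L>\ell$, it follows from (\ref{eq:sand}) that
\begin{equation}
\bar P_\uparrow(\lambda)>0\qquad\mbox{for}\quad C/\ell_\omega\le\lambda\le A .
\label{eq:coerup}
\end{equation}

\section{Ferroelectric phase in zero field}
\label{sec:zero}

From now on we assume $J>J_c$, and $\ell$ denotes a new large integer such that $L/\ell$ is even. The lattice is divided into $n=(L/\ell)^d$ cubic blocks $B$ of side $\ell$. Their polarization is measured by
\begin{equation}
M_B=\ell^{-d}\sum_{x\in B}\sigma(P_x),\qquad \sigma(p)=R\tanh(p/R),
\end{equation}
where $R\ge1$ is chosen below. The function $\sigma$ is odd and increasing, with $|\sigma|\le R$, $\sigma'\le1$ and $|p-\sigma(p)|\le p^2/R$. We shall estimate the probability that all blocks are nearly unpolarized, using a coarse graining in the manner of~\cite{Pis,GPPS}.

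Given $P$ distributed according to $\mu_0$, we declare each bond with $P_xP_y>0$ open, independently, with probability $1-e^{-2JP_xP_y}$. All other bonds are closed. The moduli $|P_x|$ and the states of the bonds will be called the cluster data. Given these data, the signs of the open clusters are independent and symmetric.

Let $\Lambda_k(z)=z+[-k,k]^d$, and let $\mathcal U_k(z)$ be the following event: an open cluster crosses the annulus $\Lambda_{8k}(z)\setminus\Lambda_k(z)$, and any two open paths crossing $\Lambda_{4k}(z)\setminus\Lambda_{2k}(z)$ are connected within the former annulus. The main theorem of~\cite{GPPS} states that, for $d\ge2$ and $J>J_c$, the probability of $\mathcal U_k(z)$ tends to one as $k\to\infty$, uniformly in the boundary conditions on $\Lambda_{10k}(z)$. In particular, this holds conditionally on any cluster data outside $\Lambda_{11k}(z)$.

The points $z$ of a grid of spacing $k$ with $\Lambda_{11k}(z)\subset B$ will be called nodes. A node is \emph{good} if $\mathcal U_k(z)$ occurs and $|P_x|\ge\eta$ throughout $\Lambda_{2k}(z)$. Given all other polarizations and the bonds not touching $x$, the density of $|P_x|$ is proportional to $\rho(p)\cosh(vp)$ for some $v$. The probability of $|P_x|<\eta$ is largest at $v=0$, and is thus at most $C\eta$. By choosing first $k$ and then $\eta\le1$, we can make a node good with conditional probability arbitrarily close to one, given the cluster data outside $\Lambda_{11k}(z)$.

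We now use two results of percolation theory. First, if each node is good with probability close to one conditionally on all nodes beyond a fixed grid distance, then the good nodes dominate independent site percolation of density close to one~\cite{LSS}. Second, for any $\varepsilon'>0$ and a sufficiently high density, a large cube of side $r$ contains a connected occupied set of at least $(1-\varepsilon')r^d$ sites, except with probability $e^{-\kappa r^{d-1}}$~\cite{DP}. Hence, for every $\varepsilon>0$, there are $k$ and $\eta$ such that
\begin{equation}
B\mbox{ contains a connected set of at least }(1-\varepsilon)(\ell/k)^d\mbox{ good nodes},
\label{eq:nodes}
\end{equation}
except with probability $e^{-\kappa\ell^{d-1}}$. Here $\kappa$ depends on $\varepsilon$, and the bound holds for large $\ell$ conditionally on the cluster data in the other blocks.

A crossing path of a good node also crosses the smaller annulus of each neighbouring node. The crossing paths of all nodes in the set (\ref{eq:nodes}) therefore belong to one open cluster. Any other cluster meeting $\Lambda_k(z)$, for a node $z$ of this set, is confined to $\Lambda_{4k}(z)$.

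We apply (\ref{eq:nodes}) twice. First let $\varepsilon=1/2$, with the corresponding values $k_1,\eta_1$. A cell belongs to at most $5^d$ cubes $\Lambda_{2k_1}(z)$. We thus obtain a cluster $\mathcal C$ containing at least $\nu\ell^d$ cells of $B$ with $|P_x|\ge\eta_1$, where $\nu=(5k_1)^{-d}/2$. We now fix
\begin{equation}
\delta=\nu\eta_1/8,\qquad R=\max\{1,\;4(K+\sqrt\theta)^2/\delta\}.
\label{eq:delta}
\end{equation}
Since $\sigma(\eta_1)\ge\eta_1/2$, the contribution of $\mathcal C$ to $M_B$ has modulus at least $4\delta$.

Next let $\varepsilon=\delta/R$, with the corresponding value $k_2$. We call a cluster small if it lies in $B$ and has at most $S=(8k_2+1)^d$ cells. The cubes $z+[0,k_2)^d$ are disjoint. Hence all but $\varepsilon\ell^d$ cells of $B$ belong either to small clusters or to one further cluster. For large $\ell$ the latter must be $\mathcal C$, since $\varepsilon<\nu$ and $\mathcal C$ is not small. The cells lying neither in $\mathcal C$ nor in small clusters contribute at most $R\varepsilon=\delta$ to $|M_B|$.

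Consequently, $|M_B|\le2\delta$ is possible only in two cases. Either one of the two events (\ref{eq:nodes}) fails, or the contribution of the small clusters has modulus at least $\delta$. The first case is determined by the cluster data in $B$, and has conditional probability at most $e^{-\kappa\ell^{d-1}}$ given the data in the other blocks. Given all cluster data, the second case occurs independently in different blocks, with probability at most $2\exp[-\delta^2\ell^d/(2R^2S)]$ by Hoeffding's inequality. Summing over the $2^n$ assignments of the two cases to the blocks, we find a constant $\kappa_0>0$ such that, for large $\ell$,
\begin{equation}
\mu_0\left(|M_B|\le2\delta\mbox{ for all }B\right)\le\exp(-\kappa_0n\ell^{d-1}).
\label{eq:surf}
\end{equation}

\section{Metastable state in a weak constant field}

The distribution $\mu_0$ is reflection positive with respect to the planes separating the blocks. It therefore satisfies the chessboard estimate~\cite{FILS}. For non-negative symmetric functions $F_B$ of the $\ell^d$ variables of a block, this estimate reads
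\begin{equation}
\Big\langle\prod_BF_B(P|_B)\Big\rangle_0\le\prod_B\|F_B\|,
\qquad \|F\|\equiv\Big\langle\prod_BF(P|_B)\Big\rangle_0^{1/n}.
\label{eq:chess}
\end{equation}
We introduce two sets of negatively polarized configurations,
\begin{equation}
\mathcal D=\{\max_BM_B\le-\delta\},\qquad \mathcal D'=\{\max_BM_B\le-2\delta\}.
\end{equation}
By (\ref{eq:surf}) and (\ref{eq:chess}), a given block has $|M_B|\le2\delta$ with probability at most $e^{-\kappa_0\ell^{d-1}}\le1/3$. By symmetry, it has $M_B\le-\delta$ with probability at least $1/3$. The latter events are decreasing, so that the FKG inequality (see~\cite{GPPS}) gives $\mu_0(\mathcal D)\ge3^{-n}$.

Let a constant field $0<h\le1$ be applied, and put
\[
F=\exp\Big(\frac h\theta\sum_{x\in B}P_x\Big){\bf 1}\{M_B\le-\delta\},
\qquad G=F\,{\bf 1}\{M_B>-2\delta\}.
\]
The Schwarz inequality, together with (\ref{eq:mom}) and (\ref{eq:surf}), gives
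\begin{align}
\|G\|^n&\le\langle e^{2h\sum_xP_x/\theta}\rangle_0^{1/2}\,e^{-\kappa_0n\ell^{d-1}/2}
\le e^{ChN-\kappa_0n\ell^{d-1}/2},\\
\|F\|^n&\ge\mu_0(\mathcal D)^2\big/\langle e^{-h\sum_xP_x/\theta}\rangle_0\ge9^{-n}e^{-ChN}.
\end{align}
We apply (\ref{eq:chess}) with $G$ in one block and $F$ in all the others. The contributions of the other blocks cancel against the normalization:
\begin{equation}
\mu_h(M_B>-2\delta\,|\,\mathcal D)\le\frac{\|G\|\,\|F\|^{n-1}}{\|F\|^n}
\le9\exp\left(Ch\ell^d-\tfrac12\kappa_0\ell^{d-1}\right).
\label{eq:drop}
\end{equation}
The exponent contains the volume and surface terms familiar from nucleation theory, although no assumption on droplets has been made. We choose
\begin{equation}
h=\kappa_1/\ell ,
\label{eq:h}
\end{equation}
with $\kappa_1$ so small that (\ref{eq:drop}) is at most $q\equiv9\exp(-\kappa_0\ell^{d-1}/4)$. If $Nq\le1/2$, summation over the blocks gives $\mu_h(\mathcal D\setminus\mathcal D')\le2Nq\,\mu_h(\mathcal D')$.

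To pass to the dynamics, let $\chi$ be the function of $\max_BM_B$ which equals one on $\mathcal D'$, vanishes outside $\mathcal D$, and is linear in between. Almost everywhere, $|\nabla\chi|\le1/\delta$ on $\mathcal D\setminus\mathcal D'$ and $\nabla\chi=0$ elsewhere. The stationary process $X(t)$ in the field $h$ is reversible. The spectral theorem and $1-e^{-r}\le r$ then give
\[
\big\langle[\chi(X(t))-\chi(X(0))]^2\big\rangle\le2\theta t\langle|\nabla\chi|^2\rangle
\le2\theta t\delta^{-2}\mu_h(\mathcal D\setminus\mathcal D').
\]
The left-hand side is at least the probability that $X(0)\in\mathcal D'$ and $X(t)\notin\mathcal D$. If the process starts instead from $\mu_h(\,\cdot\,|\mathcal D')$, it is thus outside $\mathcal D$ at time $t$ with probability at most $CtNq$. For this initial distribution,
\begin{equation}
\frac1N\sum_x\langle\sigma(X_x(t))\rangle\le-\delta+CtNq .
\label{eq:meta}
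\end{equation}

\section{Loss of memory in a saturating field}
\label{sec:sat}

The bound (\ref{eq:meta}) refers to a special initial distribution. To use it for the periodic state, we show that a strong field erases the initial condition at a rate independent of $N$.

Let $t_0=-\pi/(2\omega)$ and $0<T\le\pi/(3\omega)$. Then $\lambda(t)\le-A/2$ on the interval $I=[t_0-T,t_0]$. Let $P$ be the periodic process, and let $\tilde P$ solve (\ref{eq:L}) with the same noise, starting from an arbitrary configuration at the time $t_0-T-1$. For $\zeta=P-\tilde P$ we have $u=0$ and $V=\alpha+\beta(P^2+P\tilde P+\tilde P^2)$. It follows that
\begin{equation}
V\ge\alpha+\frac\beta4\zeta^2,
\qquad -V\le|\alpha|-\frac{3\beta}4P^2\le|\alpha|+\frac1{3\beta}+P .
\label{eq:V}
\end{equation}
By the first inequality, $w=\max_x|\zeta_x|$ obeys $\dot w\le|\alpha|w-\beta w^3/4$ almost everywhere. Hence $w\le C$ after unit time, whatever its initial value. We insert the second inequality into (\ref{eq:FK}) on $I$, and use $-V\le|\alpha|$ afterwards. For $t_0\le t\le t_0+3T$ this gives
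\begin{equation}
|\zeta_x(t)|\le Ce^{[4|\alpha|+1/(3\beta)]T}\;{\bf E}\exp\int_IP_{x(r)}(r)\,dr .
\label{eq:zeta}
\end{equation}

Let $Y^-$ be the stationary solution with the potential $U_*$ and the constant field $K_0-A/2$. By Sec.~\ref{sec:comp}, $|P_x-Y^-_x|\le2K$ at all times. On $I$ we have $K_0\tanh P_x+\lambda\le K_0-A/2$, so that (\ref{eq:FK}) yields
\[
P_x(r)\le Y_x^-(r)+2Ke^{-(r-t_0+T)} .
\]
The integral in (\ref{eq:zeta}) is therefore at most $2K+\Psi$, where $\Psi=\int_IY^-_{x(r)}(r)\,dr$.

Let us fix the path of the walk and shift the noise $dW$ by $g(r)\,dr$. Since $U_*''\ge1$, the Euclidean norm of the change of $Y^-(r)$ is at most
\[
\sqrt{2\theta}\int_{-\infty}^re^{-(r-r')}|g(r')|\,dr' .
\]
By the Schwarz and Young inequalities, $\Psi$ changes by at most $\sqrt{2\theta T}\,\|g\|_{L^2}$. A functional of Gaussian noise with Lipschitz constant $b$ under such shifts satisfies $\langle e^{\Psi-\langle\Psi\rangle}\rangle\le e^{b^2/2}$~\cite{Led}. Thus
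\begin{equation}
\langle e^\Psi\rangle\le e^{(y+\theta)T},\qquad y=\langle Y_x^-\rangle .
\end{equation}

Stationarity and translation invariance imply $\langle U_*'(Y_x^-)\rangle=K_0-A/2$. The second and third central moments of $Y_x^-$ are bounded by (\ref{eq:BL}). Hence
\[
\beta y^3+O(1+|y|)=K_0-A/2,
\]
where the constant in the error term depends neither on $A$ nor on $N$. There is thus an amplitude $A_0$, independent of $N$ and $\omega$, such that
\begin{equation}
y\le-\left[4|\alpha|+1/(3\beta)+\theta+1\right]\qquad\mbox{for}\quad A\ge A_0 .
\end{equation}
We call such amplitudes \emph{saturating}. For them, averaging (\ref{eq:zeta}) over the noise gives
\begin{equation}
\langle|P_x(t)-\tilde P_x(t)|\rangle\le Ce^{-T},\qquad t_0\le t\le t_0+3T .
\label{eq:forget}
\end{equation}

\section{Results for the hysteresis loop}

We now combine these estimates for $J>J_c$ and $A\ge A_0$. Let $\ell$ be the smallest power of two for which $q\le\omega^{2d+2}$. Then $\ell$ is of order $\ell_\omega$, and the field (\ref{eq:h}) satisfies $\kappa/\ell_\omega\le h<A$.

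Suppose first that $L$ is a power of two with $2\ell\le L\le\omega^{-2}$, so that $Nq\le\omega^2$. We take $T=\pi/(3\omega)$, for which (\ref{eq:forget}) covers the whole ascending branch. At the time $t_0-T-1$ we start $\tilde P$ and the constant-field process $X$ from the same configuration, drawn from $\mu_h(\,\cdot\,|\mathcal D')$ independently of the noise. Monotonicity gives $\tilde P\le X$ until the ascending field reaches $h$, and the elapsed time is less than $5/\omega$. By (\ref{eq:mom}) and (\ref{eq:delta}), $\langle|P_x-\sigma(P_x)|\rangle\le\delta/4$. Equations (\ref{eq:meta}) and (\ref{eq:forget}) now yield
\begin{equation}
\bar P_\uparrow(\lambda)\le-\tfrac34\delta+C\omega+Ce^{-T},\qquad -A\le\lambda\le h .
\label{eq:neg}
\end{equation}

Next let $L\ge\omega^{-2}$ be arbitrary, and let $L'$ be the largest power of two not exceeding $\omega^{-2}$. On the lattices of sides $L$ and $L'$ we start from $P=0$ at the time $t_0-T-1$, using the same noise in the cubes $\Lambda_{L'/4}(0)$. The mean modulus $e_x$ of the difference of these two solutions vanishes initially and is bounded by $C$, according to (\ref{eq:PY}). In the interior of the cube it obeys $\dot e_x\le c\nabla^2e_x+|\alpha|e_x$. The walk in (\ref{eq:FK}) has total jump rate $2dc$ and needs at least $L'/4$ jumps to reach the boundary. The exponential bound for the Poisson distribution gives, up to the elapsed time $5/\omega$,
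\begin{equation}
e_0\le C\exp(C/\omega-L'/4)\le\omega .
\end{equation}
Each of the two solutions is close to its periodic process by (\ref{eq:forget}). Hence (\ref{eq:neg}) holds for all $L\ge\omega^{-2}$ as well. For both classes of sizes, $\bar P_\uparrow(\lambda)\le-\delta/2$ when $\lambda\le h$. Every coercive field therefore exceeds $h$.

For the area, we must also exclude a compensating negative contribution from other parts of the loop. Let $t=t_0+\tau$ with $3/2\le\tau\le\pi/\omega$, and take $T=\tau/3$. Since $T+1\le\tau$, the field does not exceed $\lambda(t)$ on the interval $[t_0-T-1,t]$. We start $\tilde P$ from $\mu_{\lambda(t)}$. Monotonicity and (\ref{eq:forget}) give
\begin{equation}
\bar P(t)\le\bar P_{\rm eq}(\lambda(t))+Ce^{-\tau/3}.
\end{equation}
For $\tau<3/2$ this follows directly from (\ref{eq:mom}). Since $d\lambda\le A\omega^2\tau\,d\tau$, the negative part of the last integrand in (\ref{eq:area}) contributes at most $C\omega^2$. On $[0,h]$ this integrand is at least $\delta/2$. Thus $\mathcal A\ge\delta h-C\omega^2$. Together with (\ref{eq:upper}) and (\ref{eq:coerup}), this proves the main result.

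\medskip\noindent
\emph{Let $d\ge2$, let the system be in the ferroelectric phase, and let $A\ge A_0$. There are positive constants $\kappa$, $C$ and $\omega_0$, independent of $L$, such that for $\omega<\omega_0$ the loop area and every coercive field satisfy
\begin{equation}
\frac{\kappa}{[\ln(1/\omega)]^{1/(d-1)}}\;\le\;\mathcal A,\ \lambda_c\;\le\;\frac{C}{[\ln(1/\omega)]^{1/(d-1)}} .
\label{eq:main}
\end{equation}
This holds for all $L\ge\omega^{-2}$, and also for all powers of two $L\ge C\ell_\omega$. In particular, it holds when $N\to\infty$ at fixed frequency.}
\medskip

The result can be compared with the spatially homogeneous approximation of~\cite{KRS}. For a macroscopic sample, the noise acting on the single retained mode vanishes. As $\omega\to0$, the coercive field and the area of the saturated loop then tend to
\[
\frac{2|\alpha|^{3/2}}{3\sqrt{3\beta}}\qquad\mbox{and}\qquad\frac{3\alpha^2}{2\beta},
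\]
respectively. According to (\ref{eq:main}), the inhomogeneous modes reduce both quantities by a factor of order $\ln(1/\omega)$ in two dimensions and $\sqrt{\ln(1/\omega)}$ in three. This is a quantitative form of the Landauer effect within the present model, which contains no defects and no long-range electric or elastic forces.

The dependence on the size is also of interest. The area is at most $C\sqrt\omega$ for $L\le\kappa\ell_\omega$, whereas for powers of two above $C\ell_\omega$ it already has its macroscopic order of magnitude. Thus $\ell_\omega$, which is the size of the critical nucleus in the picture of~\cite{TD}, is the crossover length of the full Fokker-Planck dynamics.

\section{Conclusions}

The low-frequency hysteresis of the Landau-Ginzburg lattice model has been analyzed with all fluctuation modes included. An upper bound on the loop area has been proved for any positive temperature, amplitude and number of modes. For saturated loops of large samples it is matched by a lower bound throughout the ferroelectric phase, so that both the area and the coercive field are of order $[\ln(1/\omega)]^{-1/(d-1)}$. This confirms, for $d\ge2$, the strong narrowing anticipated in~\cite{KRS} and the exponent predicted in~\cite{TD}. It excludes both a non-zero static area and a power law as the ultimate low-frequency behaviour of such loops, although a power law may still describe a limited range of frequencies.

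The constants in (\ref{eq:main}) are not sharp, and no estimate of $\omega_0$ suitable for experiments has been obtained. The exact coefficient, the lower bound for $A<A_0$, and the hysteresis of the mean squared gradient at large $N$ remain open.

\begin{thebibliography}{99}

\bibitem{Jung} P. Jung, G. Gray, R. Roy, P. Mandel, Phys.\ Rev.\ Lett.\ {\bf 65}, 1873 (1990)

\bibitem{BG} N. Berglund, B. Gentz, Nonlinearity {\bf 15}, 605 (2002)

\bibitem{Carinci} G. Carinci, \textit{Random hysteresis loops}, arXiv:1107.5662 (2011)

\bibitem{Sun} Y. Sun, X. Li, Y. Wang, J. Zhou, H. Bai, Y. Jin, arXiv:2603.24007 (2026)

\bibitem{Li} X. Li, X. Zhang, C. Wang, W. Guo, arXiv:2612.31874 (2026)

\bibitem{BN} N. Berglund, R. Nader, Stoch.\ PDE: Anal.\ Comp.\ {\bf 11}, 348 (2023)

\bibitem{KRS} J. Kaupu\v{z}s, J. Rimshans, N. F. Smyth, \textit{Polarization kinetics in ferroelectrics with regard to fluctuations}, arXiv:cond-mat/0405124

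\bibitem{TD} P. B. Thomas, D. Dhar, J. Phys.\ A {\bf 26}, 3973 (1993)

\bibitem{SRN} S. W. Sides, P. A. Rikvold, M. A. Novotny, Phys.\ Rev.\ E {\bf 57}, 6512 (1998); {\bf 59}, 2710 (1999)

\bibitem{Sch} R. H. Schonmann, Commun.\ Math.\ Phys.\ {\bf 161}, 1 (1994)

\bibitem{SS} R. H. Schonmann, S. B. Shlosman, Commun.\ Math.\ Phys.\ {\bf 194}, 389 (1998)

\bibitem{BGW} T. Bodineau, B. Graham, M. Wouts, \textit{Metastability in the dilute Ising model}, arXiv:1109.0449 (2011)

\bibitem{GPPS} T. S. Gunaratnam, C. Panagiotis, R. Panis, F. Severo, \textit{The supercritical phase of the $\varphi^4$ model is well behaved}, arXiv:2501.05353 (2025); the local uniqueness result is Theorem 1.4

\bibitem{PL} O. Penrose, J. L. Lebowitz, J. Stat.\ Phys.\ {\bf 3}, 211 (1971)

\bibitem{MT} S. P. Meyn, R. L. Tweedie, \textit{Markov Chains and Stochastic Stability}, Springer, London, 1993

\bibitem{BL} H. J. Brascamp, E. H. Lieb, J. Funct.\ Anal.\ {\bf 22}, 366 (1976)

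\bibitem{Mar} F. Martinelli, \textit{Lectures on Glauber dynamics for discrete spin models}, Lecture Notes in Math.\ {\bf 1717}, Springer, Berlin, 1999

\bibitem{OR} F. Otto, M. G. Reznikoff, J. Funct.\ Anal.\ {\bf 243}, 121 (2007)

\bibitem{BGMZ} J.-B. Bardet, N. Gozlan, F. Malrieu, P.-A. Zitt, Bernoulli {\bf 24}, 333 (2018)

\bibitem{HS} R. Holley, D. Stroock, J. Stat.\ Phys.\ {\bf 46}, 1159 (1987)

\bibitem{Pis} A. Pisztora, Probab.\ Theory Relat.\ Fields {\bf 104}, 427 (1996)

\bibitem{LSS} T. M. Liggett, R. H. Schonmann, A. M. Stacey, Ann.\ Probab.\ {\bf 25}, 71 (1997)

\bibitem{DP} J.-D. Deuschel, A. Pisztora, Probab.\ Theory Relat.\ Fields {\bf 104}, 467 (1996)

\bibitem{FILS} J. Fr\"ohlich, R. Israel, E. H. Lieb, B. Simon, Commun.\ Math.\ Phys.\ {\bf 62}, 1 (1978)

\bibitem{Led} M. Ledoux, \textit{The Concentration of Measure Phenomenon}, American Mathematical Society, Providence, 2001

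\end{thebibliography}
\end{document}
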